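\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,mathtools,mathrsfs,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bbG{\mathbb{G}}
\def\bbV{\mathbb{V}}
\def\calN{\mathcal{N}}
\def\Exp{\mathsf{Exp}}
\def\IF{\mathsf{IF}}
\def\sfL{\mathsf{L}}
\def\sfS{\mathsf{S}}
\def\T{\mathrm{T}}
\def\rmi{\mathrm{i}}
\def\diff{\,\mathrm{d}}

\title{A Direct Proof of the Convolution Theorem\\ on Regular Parameter Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

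\begin{document}
\maketitle

\begin{abstract}
The H\'ajek--Le Cam convolution theorem describes the limit laws of regular estimators. Sun, Lin and Liu recently extended it to parameters in a Riemannian manifold. Their proof, like the standard Euclidean proofs, expands the log-likelihood ratio, extracts a joint weak limit along a subsequence, and changes measure by contiguity. We give a short proof from differentiability in quadratic mean that omits all three steps. One computation of inner products shows that expectations under local alternatives and Fourier transforms under the true law are, asymptotically, values of the same polynomial at real and at imaginary points. Vitali's theorem connects the two, and L\'evy's continuity theorem gives the convolution. The manifold enters through a single first-order Taylor expansion, with no curvature calculation. We obtain the parametric theorem under its original hypotheses, and the semiparametric theorem under the condition on scores that is used, but not stated, in its original proof. A counterexample shows that the semiparametric statement is false if that condition is omitted.
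\end{abstract}

\begin{IEEEkeywords}
Convolution Theorem, Differentiability in Quadratic Mean, Regular Estimators, Riemannian Manifolds, Semiparametric Theory
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{T}{he} convolution theorem \cite{hajek,inagaki,lecam} explains in what sense the inverse Fisher information limits the accuracy of estimation. If the limit law of an estimator is unaffected by local perturbations of the distribution, then it is the law of an efficient Gaussian error plus independent noise. Most claims that an estimator is efficient, in parametric or in semiparametric models, rest on this fact \cite{bkrw,vdv}.

Many parameters of current interest, such as directions, shapes and Fr\'echet means, lie in a manifold. Sun, Lin and Liu \cite{sll} developed an efficiency theory for them, measuring errors by the logarithmic map and comparing errors by parallel transport. Their central result is a convolution theorem, given for parametric models \cite[Theorem III.1]{sll} and for differentiable functionals \cite[Theorem IV.1]{sll}. It concerns i.i.d.\ observations and has three premises:
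\begin{enumerate}[label=(\arabic*)]
\item the model is differentiable in quadratic mean (DQM);
\item the parameter of interest is differentiable;
\item the estimator is regular.
\end{enumerate}
Neither the premises nor the conclusion mention likelihood ratios or curvature, yet these occupy much of the proof. This suggests a question:
\begin{quote}
\emph{Can the convolution be read off directly from the derivative of the square-root density?}
\end{quote}
We show that it can.

\subsection{Statistical Motivations}
\label{sec:motivation}

Let $s$ be a score and $S_n=n^{-1/2}\sum_{j}s(X_j)$. Regularity tells us how an estimator behaves when the law of the sample is replaced by a local alternative. To split off a Gaussian factor, we need to know how it behaves when that law is multiplied by a Fourier kernel $e^{\rmi\tau S_n}$. The two operations have the same form. In each, one perturbs the square-root density to a nearby unit vector of $L^2$, takes the $n$th tensor power, and squares. The alternative has a real score $ts$, and the Fourier kernel has the imaginary score $\rmi\tau s$. Up to explicit constants, both operations are therefore approximated by multiplication with
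\[
\prod_{j=1}^n\Big(1+\frac{z\,s(X_j)}{2\sqrt n}\Big)^2,
\]
at $z=t$ and $z=\rmi\tau$ respectively. This is a polynomial in $z$ whose $L^1$ norm is bounded uniformly in $n$ on bounded sets. Limits at real $z$ thus determine limits at imaginary $z$.

\subsection{Related Literature}
\label{sec:literature}

H\'ajek's original argument \cite{hajek} was simplified by Bickel, who used characteristic functions and analytic continuation; see \cite{roussas,bkrw,droste} and the recent notes \cite{klaassen}. This is the closest predecessor of our proof, and the idea of giving the local parameter an imaginary value is Bickel's. The proof in \cite{sll} follows it, adding a curvature expansion of the logarithmic map. A second route goes through limit experiments \cite{lecam}, \cite[Chapters 7--8]{vdv}, and is the one recently formalized in \cite{lean}. A third, due to Janssen and Ostrovski \cite{jo}, combines Le Cam's third lemma with Basu's theorem. Their paper also surveys other proofs. All three routes begin by establishing local asymptotic normality (LAN).

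The ingredients that we use in place of LAN have their own history. Factorization over independent observations underlies Le Cam's Hellinger transforms \cite{lecamyang}. Pollard \cite{pollard} stressed that the unit length of a square-root density turns first-order differentiability into second-order information. Products of linear factors stand in for exponentials in the work of McLeish \cite{mcleish} and of Dynkin and Mandelbaum \cite{dm}. Comparing tensor powers of complex unit vectors through their inner products is familiar in quantum statistics \cite{gk,bgn}. Our contribution is to treat the alternative and the Fourier kernel by one such comparison, so that the analytic continuation can be performed before any limit experiment or joint limit law is constructed. We are not aware of an earlier proof of this kind.

\subsection{Main Contributions and Organization}
\label{sec:contributions}

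Table~\ref{tab:summary} compares the routes from DQM to the conclusion. It lists only the statistical steps, so the saving is already present for Euclidean parameters.

\begin{table}[!ht]
\centering
\begin{tabular}{l|c|c|c|c}
\toprule
& Bickel \cite{bkrw,sll} & limit experiments \cite{vdv} & Basu's theorem \cite{jo} & this paper\\
\midrule
log-likelihood expansion & yes & yes & yes & no\\
joint limit along subsequences & yes & yes & yes & no\\
contiguity & yes & yes & yes & no\\
inner products of tensor powers & no & no & no & yes\\
final step & continuation & representation, diffuse prior & completeness & continuation\\
\bottomrule
\end{tabular}
\vspace{1em}
\caption{Steps between differentiability in quadratic mean and the convolution theorem.}
\label{tab:summary}
\end{table}

\begin{itemize}
\item First, we prove the parametric theorem of \cite{sll} with no additional assumption. Apart from elementary integration theory and the smoothness of the exponential map and of parallel transport, the proof uses only the theorems of Vitali and L\'evy stated in Appendix~\ref{app:classical}.
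\item Second, the argument treats one path at a time, so the semiparametric theorem follows in a few more lines.
\item Finally, we show that the semiparametric statement in \cite{sll} needs a hypothesis on the set of scores. We state the one that its proof uses and give a counterexample in its absence.
\end{itemize}

Section~\ref{sec:geometry} fixes notation. Sections~\ref{sec:par} and~\ref{sec:semipar} treat parametric models and differentiable functionals. Section~\ref{sec:application} characterizes efficient estimators, and Section~\ref{sec:discussion} discusses the scope of the method. The complete proof of the parametric theorem is in Appendix~\ref{app:par}, and the remaining proofs follow it.

\section{Geometric Background and Notation}
\label{sec:geometry}

\subsection{Concepts Related to Riemannian Manifolds}

Let $\Psi$ be a smooth, complete, connected Riemannian manifold of finite dimension. We write $\Exp_y$ for the exponential map at $y$, and $\Exp_y^{-1}y'$ for a shortest vector $v$ with $\Exp_yv=y'$. Any measurable choice may be made on the cut locus. For nearby points, $\Pi_y^{y'}$ is parallel transport from $y$ to $y'$ along the minimizing geodesic. The exponential map is smooth in $(y,v)$, and the other two maps are smooth in $(y,y')$ near the diagonal.

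The true value of the parameter of interest is $\mu\in\Psi$. The tangent space $\T_\mu\Psi$ has inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and is identified with its dual.

\subsection{Notation}

All laws are dominated by a $\sigma$-finite measure $\lambda$. The true law $\P$ has square-root density $r$, and $\E$ denotes expectation when $X_1,\dots,X_n$ are i.i.d.\ from $\P$. Weak convergence is written $\rightsquigarrow$. Let $L^2_0(\P)$ be the space of \emph{complex} square-integrable functions of mean zero, with $\|g\|^2=\E|g|^2$, and put
\[
S_n(g)\coloneqq\frac1{\sqrt n}\sum_{j=1}^ng(X_j).
\]
In $L^2(\lambda)$ and $L^2(\lambda^{\otimes n})$ we write $(u,v)=\int u\bar v$ and $\|u\|_2^2=(u,u)$. The tensor power $u^{\otimes n}(x_1,\dots,x_n)=\prod_ju(x_j)$ satisfies $(u^{\otimes n},v^{\otimes n})=(u,v)^n$.

The symbol $\IF$ denotes a square-integrable, mean-zero function with values in $\T_\mu\Psi$. In each theorem it will be the efficient influence function. For $a\in\T_\mu\Psi$ and an estimator sequence $\hat\mu_n$, set
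\[
\xi_a\coloneqq\langle a,\IF\rangle,\qquad
\bbV\coloneqq\E[\IF^{\otimes2}],\qquad
Z_n\coloneqq S_n(\IF),\qquad
U_n\coloneqq\sqrt n\,\Exp_\mu^{-1}\hat\mu_n .
\]
Thus $\calN(0,\bbV)$ has characteristic function $a\mapsto e^{-\|\xi_a\|^2/2}$.

\section{The Convolution Theorem on Parameter Manifolds for Parametric Models}
\label{sec:par}

We first work along a single \emph{path} $t\mapsto(\P_t,\mu_t)$, $0\le t<\delta$, starting at $(\P,\mu)$. Here $\P_t$ is a law with square-root density $r_t$, and $\mu_t\in\Psi$ is the corresponding value of the parameter. We write $\P_{n,t}\coloneqq\P_{t/\sqrt n}^{\otimes n}$, with expectation $\E_{n,t}$.

\subsection{Paths that are Differentiable in Quadratic Mean}

\begin{definition}
\label{def:dqm}
A path is DQM with score $s$ if $t^{-1}(r_t-r)\to\frac12sr$ in $L^2(\lambda)$ as $t\downarrow0$. It has gradient $\IF$ if, in addition, $t^{-1}\Exp_\mu^{-1}\mu_t\to\E[\IF\,s]$.
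\end{definition}

A score is a real element of $L^2_0(\P)$, because $0=t^{-1}(r_t-r,r_t+r)\to\E s$. The following lemma makes the observation of Section~\ref{sec:motivation} precise.

\begin{lemma}
\label{lem:product}
Let $W_n$ be complex statistics with $|W_n|\le1$, and for $g\in L_0^2(\P)$ define
\begin{equation}
\label{Fn}
F_n(g)\coloneqq\E\bigg[W_n\prod_{j=1}^n\Big(1+\frac{g(X_j)}{2\sqrt n}\Big)^2\bigg].
\end{equation}
For every DQM path with score $s$, every $t>0$, and every real $k\in L_0^2(\P)$,
\begin{align}
\E_{n,t}W_n&=e^{-\|ts\|^2/4}F_n(ts)+o(1),\label{real}\\
\E\big[W_ne^{\rmi S_n(k)}\big]&=e^{-\|k\|^2/4}F_n(\rmi k)+o(1).\label{imag}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:product}. It never divides by a density. Unbounded scores, and laws $\P_t$ with a part singular to $\P$, need no separate treatment.

\subsection{The H\'ajek--Le Cam Convolution Theorem}

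We use the notion of regularity introduced in \cite{sll}.

\begin{definition}
\label{def:regular}
The sequence $\hat\mu_n$ is regular along a path, with limit law $\sfL$, if for every $t>0$,
\[
\sqrt n\,\Pi_{\mu_{t/\sqrt n}}^{\mu}\Exp_{\mu_{t/\sqrt n}}^{-1}\hat\mu_n\rightsquigarrow\sfL\quad\text{under }\P_{n,t}.
\]
We denote the characteristic function of $\sfL$ by $\varphi$.
\end{definition}

For $W_n=e^{\rmi\langle a,U_n\rangle}$, regularity determines the limit in \eqref{real}. The next result gives the resulting limit in \eqref{imag}.

\begin{proposition}
\label{prop:key}
Let $\hat\mu_n$ be regular, with limit law $\sfL$, along a DQM path with score $s$ and gradient $\IF$. Then for every real multiple $k$ of $s$,
\begin{equation}
\label{key}
\E\,e^{\rmi\langle a,U_n\rangle+\rmi S_n(k)}\to\varphi(a)\exp\Big\{-\E[\xi_ak]-\frac12\|k\|^2\Big\}
\qquad\text{for all }a\in\T_\mu\Psi.
\end{equation}
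\end{proposition}

Now consider a model $\{\P_\theta:\theta\in\Theta\}$ indexed by a finite-dimensional Riemannian manifold, with square-root densities $r(\cdot;\theta)$. Fix $\theta$ and let $\P=\P_\theta$. The model is DQM at $\theta$ if there is a function $\sfS_\theta$ with values in $\T_\theta^*\Theta$ such that
\[
\big\|r(\cdot;\Exp_\theta h)-r-\tfrac12\sfS_\theta(h)\,r\big\|_2=o(|h|)\qquad\text{as }h\to0\text{ in }\T_\theta\Theta.
\]
The Fisher information is $\bbG_\theta=\E[\sfS_\theta^{\otimes2}]$. As in \cite{sll}, it is taken to be invertible.

\begin{theorem}[Theorem III.1 of \cite{sll}]
\label{thm:par}
Let the model be DQM at $\theta$, let $\psi:\Theta\to\Psi$ be differentiable at $\theta$, and put $\mu=\psi(\theta)$. Suppose that $\hat\mu_n$ is regular at $\theta$ with limit law $\sfL$. That is, for every $h\in\T_\theta\Theta$ and $\theta_{n,h}=\Exp_\theta(h/\sqrt n)$,
\[
\sqrt n\,\Pi_{\psi(\theta_{n,h})}^{\psi(\theta)}\Exp_{\psi(\theta_{n,h})}^{-1}\hat\mu_n\rightsquigarrow\sfL\quad\text{under }\P_{\theta_{n,h}}^{\otimes n}.
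\]
Set $\IF=\dot\psi(\theta)\bbG_\theta^{-1}\sfS_\theta$, so that $\bbV=\dot\psi(\theta)\bbG_\theta^{-1}\dot\psi(\theta)^*$. Then there is a probability measure $\Delta$ on $\T_\mu\Psi$ such that
\begin{equation}
\label{conclusion}
\sfL=\calN(0,\bbV)*\Delta,\qquad\text{and}\qquad
(U_n-Z_n,\,Z_n)\rightsquigarrow\Delta\otimes\calN(0,\bbV)\quad\text{under }\P^{\otimes n}.
\end{equation}
\end{theorem}

Proposition~\ref{prop:key} and Theorem~\ref{thm:par} are proved in Appendices~\ref{app:key} and~\ref{app:thm}. The second assertion in \eqref{conclusion}, classical for Euclidean parameters \cite{bkrw,jo}, is not part of the statement in \cite{sll}. It identifies the two independent summands and requires no extra work.

\section{The Convolution Theorem for Differentiable Functionals on Parameter Manifolds}
\label{sec:semipar}

Let $\chi$ be a $\Psi$-valued functional on a model containing $\P$, and let $\mathscr P_\P$ be a collection of DQM paths in the model, with $\mu_t=\chi(\P_t)$. Write $\mathcal S$ for the set of their scores and $\Lambda_\P$ for its closed real linear span. The functional is \emph{differentiable relative to} $\mathscr P_\P$ if there is a continuous linear map $\dot\chi_\P:\Lambda_\P\to\T_\mu\Psi$ with $t^{-1}\Exp_\mu^{-1}\chi(\P_t)\to\dot\chi_\P(s)$ along each path of score $s$. By the Riesz theorem, $\dot\chi_\P(s)=\E[\IF\,s]$ for a unique $\IF$ with all $\xi_a\in\Lambda_\P$. This is the efficient influence function.

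\begin{assumption}
\label{as:scores}
At least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item every $\xi_a$ is an $L^2(\P)$-limit of real multiples of elements of $\mathcal S$;
\item $\mathcal S$ is a convex cone.
\end{enumerate}
\end{assumption}

\begin{theorem}[Theorem IV.1 of \cite{sll}, with its implicit hypothesis stated]
\label{thm:semipar}
Let $\chi$ be differentiable relative to $\mathscr P_\P$, and let Assumption~\ref{as:scores} hold. If $\hat\mu_n$ is regular with limit law $\sfL$ along every path in $\mathscr P_\P$, then \eqref{conclusion} holds for some probability measure $\Delta$.
\end{theorem}

The proof is in Appendix~\ref{app:semipar}.

\begin{remark}
Assumption~\ref{as:scores} does not appear in the statement in \cite{sll}. The proof there selects, for each $\eta$, scores of submodels converging to $\eta^\top\bbV^{-1}\IF$, and the existence of such scores implies (i). The Riesz theorem, which is invoked for this step, provides only linear combinations of scores. Condition (i) holds whenever $\mathcal S$ is dense in $\Lambda_\P$, as in a nonparametric model. Condition (ii) is the usual Euclidean hypothesis \cite[Theorem 25.20]{vdv}; see \cite{vdv89} for the role of the shape of $\mathcal S$.
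\end{remark}

The assumption cannot be omitted, even when $\Psi=\R$.

\begin{proposition}
\label{prop:counter}
Let $\P_\theta=\calN((\theta_1,\theta_2,0),I_3)$, $\P=\P_{(0,0)}$ and $\chi(\P_\theta)=\theta_1+\theta_2$. Let $\mathscr P_\P$ consist of the four paths $\theta=(\pm t,0)$ and $\theta=(0,\pm t)$. Then $\chi$ is differentiable relative to $\mathscr P_\P$ with $\bbV=2$, but there is an estimator sequence, regular along all four paths, whose limit law is not of the form $\calN(0,2)*\Delta$.
\end{proposition}

The estimator is constructed in Appendix~\ref{app:counter}.

\section{An Application}
\label{sec:application}

Analytic continuation can also be run from the imaginary axis to the real one. In that direction it does the work of Le Cam's third lemma. The two directions together recover the description of efficient estimators in \cite[Lemma IV.2]{sll}.

\begin{corollary}
\label{cor:iff}
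Let the model and the parameter be as in Theorem~\ref{thm:par} or Theorem~\ref{thm:semipar}. An estimator sequence is regular with limit law $\calN(0,\bbV)$ if and only if $U_n=Z_n+o_\P(1)$.
\end{corollary}

See Appendix~\ref{app:iff} for the proof.

\section{Discussions}
\label{sec:discussion}

For i.i.d.\ observations, the convolution theorem follows from the identity $(u^{\otimes n},v^{\otimes n})=(u,v)^n$ and analytic continuation. Curvature plays no part, because a regular estimator lies within $O_\P(n^{-1/2})$ of the truth and only first derivatives of the geometric maps survive at that scale.

The argument uses the product structure of the sample, which both convolution theorems of \cite{sll} assume. Proofs that start from LAN retain the advantage of applying to dependent data. We have not treated the local asymptotic minimax theorems of \cite{sll}, which are separate results about estimators that need not be regular. Since $F_n$ is defined for each finite $n$, it would be interesting to see whether a quantitative form of Vitali's theorem yields useful finite-sample versions of \eqref{conclusion}.

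\appendices

\section{Two Classical Results}
\label{app:classical}

\emph{Vitali's theorem} (\cite[\S5.21]{titchmarsh}, with the identity theorem). Let $f,f_1,f_2,\dots$ be entire functions, with $(f_n)$ uniformly bounded on each bounded set. If $f_n\to f$ pointwise on a set with an accumulation point in $\C$, then $f_n\to f$ everywhere.

\emph{L\'evy's continuity theorem} (\cite[Theorem 2.13]{vdv}). If the characteristic functions of a sequence of random vectors converge pointwise to a function continuous at $0$, then that function is the characteristic function of a law, and the sequence converges weakly to this law.

\section{Technical Details for Results in Section~\ref{sec:par}}
\label{app:par}

\subsection{Proof of Lemma~\ref{lem:product}}
\label{app:product}

\begin{proof}
For \eqref{real}, take $u_n=r_{t/\sqrt n}$ and $g=ts$. For \eqref{imag}, take $u_n=e^{\rmi k/(2\sqrt n)}\,r$ and $g=\rmi k$. In both cases $\|u_n\|_2=1$, the left side to be evaluated is $\int W_n(u_n^{\otimes n})^2$, and with $c=\|g\|^2/8$ we have
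\[
\sqrt n\,(u_n-r)\to\tfrac12gr\ \text{ in }L^2(\lambda),\qquad n\{(u_n,r)-1\}\to-c.
\]
In the first case these limits follow from DQM and $(u_n,r)-1=-\frac12\|u_n-r\|_2^2$. In the second they follow from $\E k=0$ and dominated convergence, since $|e^{\rmi y}-1|\le|y|$ and $|e^{\rmi y}-1-\rmi y|\le y^2/2$ for real $y$.

Let $v_n=(1+\frac{g}{2\sqrt n})\,r$, so that $F_n(g)=\int W_n(v_n^{\otimes n})^2$. Because $gr$ is orthogonal to $r$,
\[
(v_n,v_n)=1+\frac{2c}n,\qquad
(u_n,v_n)=(u_n,r)+\frac{(u_n-r,\,gr)}{2\sqrt n}=1+\frac cn+o\Big(\frac1n\Big).
\]
Hence $A_n=u_n^{\otimes n}$ and $B_n=e^{-c}v_n^{\otimes n}$ satisfy
\[
\|A_n-B_n\|_2^2=1+e^{-2c}(v_n,v_n)^n-2e^{-c}\operatorname{Re}\{(u_n,v_n)^n\}\to1+1-2=0.
\]
By the Cauchy--Schwarz inequality, $|\int W_n(A_n^2-B_n^2)|\le\|A_n-B_n\|_2\|A_n+B_n\|_2\to0$. This is the claim, since $\int W_nB_n^2=e^{-\|g\|^2/4}F_n(g)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
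\label{app:key}

\begin{proof}
We first find the limit law of $U_n$ under $\P_{n,t}$. For small $x,y\in\T_\mu\Psi$, let
\[
\Phi(x,y)\coloneqq\Exp_\mu^{-1}\Exp_{\nu}(\Pi_\mu^{\nu}y),\qquad\text{where }\nu=\Exp_\mu x.
\]
This map is smooth, with $\Phi(x,0)=x$ and $\Phi(0,y)=y$. Therefore $\Phi(x,y)=x+y+O(|x|^2+|y|^2)$. Fix $t>0$, write $\nu_n=\mu_{t/\sqrt n}$, and put $x_n=\Exp_\mu^{-1}\nu_n$ and $y_n=\Pi_{\nu_n}^\mu\Exp_{\nu_n}^{-1}\hat\mu_n$. By hypothesis $\sqrt n\,x_n\to t\,\E[\IF\,s]$, and $\sqrt n\,y_n\rightsquigarrow\sfL$ under $\P_{n,t}$. So, with $\P_{n,t}$-probability tending to one,
\[
U_n=\sqrt n\,\Phi(x_n,y_n)=\sqrt n\,x_n+\sqrt n\,y_n+o_{\P_{n,t}}(1).
\]
Fixing $a$ and taking $W_n=e^{\rmi\langle a,U_n\rangle}$, we obtain $\E_{n,t}W_n\to\varphi(a)e^{\rmi t\E[\xi_as]}$. By \eqref{real}, this says that
\begin{equation}
\label{F}
F_n(ts)\to F(ts)\ \text{ for all }t>0,\qquad\text{where }
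F(g)\coloneqq\varphi(a)\exp\Big\{\rmi\,\E[\xi_ag]+\frac14\E[g^2]\Big\}.
\end{equation}

The function $z\mapsto F_n(zs)$ is a polynomial, and $z\mapsto F(zs)$ is entire. By independence,
\begin{equation}
\label{bound}
|F_n(g)|\le\Big(1+\frac{\|g\|^2}{4n}\Big)^n\le e^{\|g\|^2/4}.
\end{equation}
Vitali's theorem now gives $F_n(zs)\to F(zs)$ for all $z\in\C$. In particular $F_n(\rmi k)\to F(\rmi k)$. By \eqref{imag}, the left side of \eqref{key} converges to $e^{-\|k\|^2/4}F(\rmi k)$, which is the right side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:par}}
\label{app:thm}

\begin{proof}
For $h\in\T_\theta\Theta$, the curve $t\mapsto\Exp_\theta(th)$ defines a DQM path with score $\sfS_\theta(h)$, along which $\hat\mu_n$ is regular. This path has gradient $\IF$, by the chain rule and $\E[\IF\,\sfS_\theta(h)]=\dot\psi(\theta)h$. Every $\xi_b=\sfS_\theta(\bbG_\theta^{-1}\dot\psi(\theta)^*b)$ is the score of such a path. We may therefore use \eqref{key} with $k=\xi_{b-a}=\xi_b-\xi_a$, which gives
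\begin{equation}
\label{factor}
\E\,e^{\rmi\langle a,U_n-Z_n\rangle+\rmi\langle b,Z_n\rangle}\to
\big\{\varphi(a)e^{\|\xi_a\|^2/2}\big\}\cdot e^{-\|\xi_b\|^2/2}
\qquad\text{for all }a,b\in\T_\mu\Psi.
\end{equation}
The limit is continuous. By L\'evy's theorem, applied first with $b=0$ and then jointly, the factor in braces is the characteristic function of a law $\Delta$, and $(U_n-Z_n,Z_n)\rightsquigarrow\Delta\otimes\calN(0,\bbV)$. Multiplying that factor by $e^{-\|\xi_a\|^2/2}$ returns $\varphi(a)$, so $\sfL=\calN(0,\bbV)*\Delta$.
\end{proof}

\section{Technical Details for Results in Section~\ref{sec:semipar}}

\subsection{Proof of Theorem~\ref{thm:semipar}}
\label{app:semipar}

\begin{proof}
Let $\mathcal K$ be the set of real $k\in L_0^2(\P)$ satisfying \eqref{key}. It suffices to show that $\mathcal K$ contains every $\xi_b$, for then \eqref{factor} holds and we conclude as before. The set $\mathcal K$ is closed, because the right side of \eqref{key} is continuous in $k$ and
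\[
\E\big|e^{\rmi S_n(k)}-e^{\rmi S_n(k')}\big|\le\E|S_n(k-k')|\le\|k-k'\|.
\]
By Proposition~\ref{prop:key}, it contains all real multiples of scores. This settles case (i).

In case (ii), let $s,s'\in\mathcal S$. By \eqref{F}, $F_n(zs+z's')\to F(zs+z's')$ for all $z,z'>0$. Using \eqref{bound}, apply Vitali's theorem in $z$ and then in $z'$ to extend this to all complex $z,z'$. Taking $(z,z')=(\rmi,-\rmi)$ and using \eqref{imag} gives $s-s'\in\mathcal K$. Such differences form the linear span of $\mathcal S$, so $\mathcal K\supseteq\Lambda_\P$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}
\label{app:counter}

\begin{proof}
Write an observation as $x=(x^{(1)},x^{(2)},x^{(3)})$. The four scores are $\pm x^{(1)}$ and $\pm x^{(2)}$. Thus $\chi$ is differentiable, with $\IF=x^{(1)}+x^{(2)}$ and $\bbV=2$.

Let $\gamma$ be the standard normal density, $\kappa(u)=\frac12e^{-|u|}$, and $m(u)=\operatorname{sign}(u)\mathbf 1\{|u|\le1\}$. Let $\beta$ be the multiple of $\mathbf 1_{[-1,1]}$ with $\int\beta\gamma=1$. Define
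\begin{align*}
D(u,y,z)&=m(u-y)\beta(z)+m(u-z)\beta(y)-(m*\gamma)(u)\beta(y)\beta(z),\\
K(u\mid y,z)&=\kappa(u-y-z)+\epsilon D(u,y,z).
\end{align*}
The first two terms of $D$ are bounded and vanish unless $|u-y-z|\le2$. The third is $O(e^{-|u|})$ and vanishes unless $|y+z|\le2$. Hence $|D|\le C\kappa(u-y-z)$ for a constant $C$. Also $\int D\diff u=0$, since $\int m=0$. So $K(\cdot\mid y,z)$ is a probability density for $\epsilon=1/C$. With $w=\kappa*\gamma+\epsilon m$, direct integration gives
\begin{equation}
\label{margins}
\int K(u\mid y,z)\gamma(z)\diff z=w(u-y),\qquad
\int K(u\mid y,z)\gamma(y)\diff y=w(u-z).
\end{equation}

Let $Y_n^{(l)}=n^{-1/2}\sum_jX_j^{(l)}$ for $l=1,2$. Let $T_n$ be a statistic with conditional density $K(\cdot\mid Y_n^{(1)},Y_n^{(2)})$ given these two sums. It can be constructed by a quantile transform of $X_1^{(3)}$, which is standard normal and independent of the sums under every $\P_\theta$. Put $\hat\mu_n=T_n/\sqrt n$.

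If $\sqrt n\,\theta$ equals $(h,0)$ or $(0,h)$, the sums are independent, one with law $\calN(h,1)$ and the other with law $\calN(0,1)$. By \eqref{margins}, $\sqrt n\{\hat\mu_n-\chi(\P_\theta)\}=T_n-h$ has density $w*\gamma$, for every $n$ and every real $h$. Thus $\hat\mu_n$ is regular along all four paths.

If its limit law were $\calN(0,2)*\Delta$, cancelling one Gaussian factor from the Fourier transforms would give $w=\gamma*\Delta$ almost everywhere. This is impossible, since $\gamma*\Delta$ is continuous while $w$ has a jump of size $2\epsilon$ at $0$.
\end{proof}

\section{Technical Details for Results in Section~\ref{sec:application}}
\label{app:iff}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $\hat\mu_n$ is regular with limit law $\calN(0,\bbV)$. Then the factor in braces in \eqref{factor} equals $1$, so $U_n-Z_n\to0$ in probability.

Conversely, suppose that $U_n=Z_n+o_\P(1)$, and fix a path with score $s$. Take $W_n=e^{\rmi\langle a,U_n\rangle}$ in \eqref{Fn}, and define $F$ as in \eqref{F} with $\varphi(a)=e^{-\|\xi_a\|^2/2}$. The central limit theorem for $S_n(\xi_a+k)$ gives \eqref{key} for every real multiple $k$ of $s$. By \eqref{imag}, $F_n(zs)\to F(zs)$ for imaginary $z$, and hence for all $z$ by \eqref{bound} and Vitali's theorem. Then \eqref{real} and L\'evy's theorem show that $U_n\rightsquigarrow\calN(t\,\E[\IF\,s],\bbV)$ under $\P_{n,t}$.

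Finally, with $\nu=\Exp_\mu x$, the smooth map $(x,u)\mapsto\Pi_\nu^\mu\Exp_\nu^{-1}\Exp_\mu u$ sends $(x,0)$ to $-x$ and $(0,u)$ to $u$. It therefore equals $u-x+O(|x|^2+|u|^2)$ near the origin. In the notation of Appendix~\ref{app:key}, this gives $\sqrt n\,y_n=U_n-\sqrt n\,x_n+o_{\P_{n,t}}(1)\rightsquigarrow\calN(0,\bbV)$, which is the required regularity.
\end{proof}

\end{document}
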